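# The initial value problem for nonlinear field equations with exponential form factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $e^{H(\Box)}(\Box-m^2)\phi=\lambda\phi^3+J$ on four-dimensional Minkowski space. It contains infinitely many time derivatives, and we ask whether two initial data nevertheless determine the solution beyond perturbation theory. For every nonconstant real polynomial $H$ we prove that the problem is well posed near the vacuum, for fields in $L^4(\mathbb R^4)$, if and only if $H(s)\to+\infty$ as $\lambda s\to+\infty$. For Krasnikov's form factor both signs of $\lambda$ are allowed, and large data can be treated when the nonlocality length is small. For the form factor of string field theory the problem is well posed exactly when $\lambda<0$. When $\lambda>0$ and $m>0$, this form factor admits arbitrarily small, nonzero, time-periodic solutions with vanishing initial data. With the cubic vertex of the open string, no finite number of initial conditions determines a bounded solution.

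## 1 Introduction

Three quarters of a century have passed since Pais and Uhlenbeck [19] studied field equations containing the exponential of the d'Alembertian $\Box=-\partial_t^2+\Delta$, and it is still disputed how many initial data such an equation needs once an interaction is present. The prototype is

$$e^{H(\Box)}(\Box-m^2)\phi=V'(\phi). \tag{1.1}$$

String field theory gives $H(s)=-\ell^2s$, up to a constant [8,18]. Nonlocal quantum field theories and theories of gravity use the same function [2,5], or Krasnikov's $H(s)=\ell^4s^2$ [15], or entire functions for which $e^H$ grows like a power on the real axis [16,21]; see also [7]. These models are called ghost-free because $e^H$ has no zeros, so that the free propagator has only its usual pole.

For linear equations the initial data are counted by the poles of the propagator, in function classes adapted to the Laplace transform. This was shown by Barnaby and Kamran [1], who left the nonlinear problem open, and by Górka, Prado and Reyes [11]. Some restriction on the class is needed, since Woodard [23] has exhibited infinitely many rapidly oscillating, exponentially growing modes. Linear hyperbolic equations with small perturbations that are nonlocal in time were treated by Lechner and Verch [17].

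For nonlinear equations the published conclusions differ. Eliezer and Woodard [8] argued that the extra solutions of higher-derivative theories survive outside perturbation theory. Moeller and Zwiebach [18] argued that the infinitely many initial derivatives are strongly constrained. Tomboulis [22] used fixed point theorems to obtain existence, without uniqueness, for interactions smeared by a kernel. Calcagni, Modesto and Nardelli [6] concluded from a diffusion equation in an auxiliary variable that two data suffice. Erbin, Fırat and Zwiebach [9] removed the higher time derivatives to all orders in $\ell^2$, and asked whether the resulting theory is equivalent to the original one. We know of no existence and uniqueness theorem for an interacting equation of type (1.1) on Minkowski space.

Here we decide the question near the vacuum for the quartic potential in four dimensions. Put $F=e^{-H}$. The answer depends only on the behavior of $F(s)$ at one end of the real axis, and the sign of the coupling selects that end. At the other end $F$ may grow arbitrarily fast. This permits us to treat the string form factor, for which every order of perturbation theory multiplies the Fourier transform by a function growing like $e^{\ell^2\omega^2}$ in the frequency $\omega$.

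In Section 2 we prove existence, uniqueness and stability, and show that scattering conserves the usual positive energy. In Section 3 we prove that our condition on $F$ is necessary when $H$ is a nonconstant polynomial. Section 4 contains two improvements for form factors that decay at both ends. In Section 5 we turn to spatially homogeneous fields and construct exact counterexamples to uniqueness, for the quartic and for the cubic vertex. Section 6 lists what remains open.

## 2 Proof that two data determine the solution

We write $x=(t,y)\in\mathbb R\times\mathbb R^3$, with dual variable $\xi=(\omega,k)$. The symbol of $\Box$ is $s=\omega^2-|k|^2$. Fields are real, the Fourier transform is unitary, $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^4)$, and $\langle u,v\rangle=\int uv\,dx$.

Let $a$ be smooth and let $u,v$ be tempered distributions. The statement $u=a(\Box)v$ means that $\hat u=a(s)\hat v$ when tested against $C_c^\infty(\mathbb R^4)$. No growth condition on $a$ is needed for this definition.

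Let $m\ge0$ and let $F$ be smooth and positive. After rescaling we may assume that $F(m^2)=1$ and $\lambda=\pm1$. We write the equation, with a source $J$, as

$$(\Box-m^2)\chi=\lambda\phi^3+J,\qquad \phi=F(\Box)\chi. \tag{2.1}$$

The data are imposed on $\chi$, which coincides with $\phi$ for free waves. Data on $\phi$ itself are considered in Section 4.

Put $A=m^2-\Delta$ and $u[t]=(u(t),\partial_tu(t))$. Let $X$ be the space of pairs with finite norm

$$\|(u_0,u_1)\|_X^2=\|A^{1/4}u_0\|_{L^2(\mathbb R^3)}^2+\|A^{-1/4}u_1\|_{L^2(\mathbb R^3)}^2 .$$

We identify a pair of data with the solution $f$ of $(\Box-m^2)f=0$ that it generates. The space of these free waves is denoted by $\mathcal H$, and $\|f\|_{\mathcal H}=\|f[t]\|_X$ is independent of $t$. Fix an initial time $t_0\in[-\infty,\infty)$ and set

$$Eg(t)=-\int_{t_0}^tA^{-1/2}\sin\big((t-t')A^{1/2}\big)\,g(t')\,dt'.$$

When $t_0=-\infty$, the datum $f$ is the incoming wave.

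We use two published estimates. The first is due to Strichartz [20]. If $f\in\mathcal H$ and $g\in L^{4/3}$, then $\chi=f+Eg$ solves $(\Box-m^2)\chi=g$ and

$$\|\chi\|_4+\sup_t\|\chi[t]\|_X\le C\big(\|f\|_{\mathcal H}+\|g\|_{4/3}\big). \tag{2.2}$$

Moreover $\chi[t]$ is continuous in $X$ and approaches $f_+[t]$, for some $f_+\in\mathcal H$, as $t\to+\infty$. The assertions about $X$ follow by duality from the $L^4$ bound for free waves.

The second is the uniform Sobolev inequality of Kenig, Ruiz and Sogge [14, Theorem 2.1]; see also [13]. With $C$ independent of $z\in\mathbb C\setminus\mathbb R$,

$$\|(\Box-z)^{-1}g\|_4\le C\|g\|_{4/3}. \tag{2.3}$$

**Definition.** A *solution* with data $(f,J)\in\mathcal H\times L^{4/3}$ is a function $\phi\in L^4$ such that $\phi=F(\Box)\chi$, where $\chi=f+Eg$ and $g=\lambda\phi^3+J$. The problem is *well posed near the vacuum* if, for some $\delta>0$, all sufficiently small data have exactly one solution with $\|\phi\|_4\le\delta$, and this solution depends continuously in $L^4$ on the data.

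The requirement $\phi\in L^4$ says that the interaction term of the action is finite. Since $(s-m^2)\hat\chi=\hat g$, the equation $\phi=F(\Box)\chi$ is equivalent to

$$\phi=\chi+b(\Box)g,\qquad b(s)=\frac{F(s)-1}{s-m^2}. \tag{2.4}$$

We shall also need a form of Plancherel's identity. Let $\varrho\in C_c^\infty(\mathbb R^4)$ be real and even, with $\varrho(0)=1$. If $v,v'\in L^{4/3}$ and $u=a(\Box)v\in L^4$, then

$$\langle u,v'\rangle=\lim_{\epsilon\to0}\int a(s)\,\varrho(\epsilon\xi)^2\,\hat v\,\overline{\hat v'}\,d\xi. \tag{2.5}$$

Indeed, the multipliers $\varrho(\epsilon\xi)$ converge strongly to the identity in $L^4$ and in $L^{4/3}$. They send $u$ and $v'$ into $L^2$, because $\hat v,\hat v'\in L^4$ by the Hausdorff–Young inequality.

The main theorem rests on two propositions. The first controls the integrable part of the propagator.

**Proposition 2.1** *If $a$ is bounded, continuous and integrable on $\mathbb R$, then $\|a(\Box)g\|_4\le C\|a\|_{L^1(\mathbb R)}\|g\|_{4/3}$.*

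*Proof.* The Poisson integral of $a$ is

$$a_\epsilon(s)=\frac1{2\pi i}\int a(\sigma)\Big(\frac1{s-\sigma-i\epsilon}-\frac1{s-\sigma+i\epsilon}\Big)d\sigma .$$

For Schwartz functions $g,g'$, inequality (2.3) gives $|\langle a_\epsilon(\Box)g,g'\rangle|\le C\|a\|_{L^1}\|g\|_{4/3}\|g'\|_{4/3}$. As $\epsilon\to0$, we have $a_\epsilon\to a$ boundedly and pointwise. Dominated convergence, duality and density complete the proof. ∎

The second proposition handles the growing part, using only its sign. It takes $\phi^3$ as the unknown, as in the dual variational method of Brezis, Coron and Nirenberg [4] for periodic nonlinear waves. Cube roots are always real.

**Proposition 2.2** *Let $P\ge0$ be smooth, $h\in L^4$ and $j\in L^{4/3}$. There is exactly one $\phi=R(h,j)\in L^4$ such that*

$$P(\Box)v=h-\phi,\qquad v=\phi^3+j. \tag{2.6}$$

*It satisfies*

$$\|\phi\|_4\le2\big(\|h\|_4+\|j\|_{4/3}^{1/3}\big). \tag{2.7}$$

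*For two such solutions, the quantity $Q=\langle\phi_1-\phi_2,\phi_1^3-\phi_2^3\rangle$ satisfies*

$$Q\le\|h_1-h_2\|_4\|v_1-v_2\|_{4/3}+\|\phi_1-\phi_2\|_4\|j_1-j_2\|_{4/3}, \tag{2.8}$$

$$\|\phi_1-\phi_2\|_4^4\le4Q,\qquad \|\phi_1^3-\phi_2^3\|_{4/3}^2\le3\max_i\|\phi_i\|_4^2\;Q. \tag{2.9}$$

*Proof.* On $L^{4/3}$ consider the functional, with values in $(-\infty,+\infty]$,

$$I(v)=\frac34\int|v-j|^{4/3}dx+\frac12\int P(s)|\hat v|^2d\xi-\langle h,v\rangle .$$

It is convex, coercive and finite at $0$. It is lower semicontinuous by the Hausdorff–Young inequality and Fatou's lemma. Since $L^{4/3}$ is reflexive, $I$ has a minimizer $v$. We may differentiate $I$ at $v$ in any real direction whose Fourier transform belongs to $C_c^\infty$. This gives (2.6) with $\phi=(v-j)^{1/3}$.

By (2.5), every solution of (2.6) satisfies $\langle h-\phi,v\rangle\ge0$. Hence

$$\|\phi\|_4^4\le\|h\|_4\|\phi\|_4^3+(\|h\|_4+\|\phi\|_4)\|j\|_{4/3}.$$

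If (2.7) failed, the right-hand side would be at most $(\frac12+\frac3{16})\|\phi\|_4^4$, a contradiction. Applying (2.5) to a difference gives $\langle h_1-h_2-(\phi_1-\phi_2),v_1-v_2\rangle\ge0$, and (2.8) follows.

Finally put $w=\phi_1-\phi_2$ and $q=\phi_1^2+\phi_1\phi_2+\phi_2^2$. Then $Q=\int qw^2$ and $q\ge w^2/4$. Hölder's inequality gives $\|qw\|_{4/3}^2\le\|q\|_2\,Q$. This proves (2.9). Uniqueness follows from (2.8) and (2.9). ∎

**Theorem 2.1** *Suppose that*

$$\sup_{\sigma\ge1}F(\lambda\sigma)+\int_1^\infty F(\lambda\sigma)\frac{d\sigma}\sigma<\infty. \tag{2.10}$$

*There are $\delta,\varepsilon,C>0$ such that, whenever $\|f\|_{\mathcal H}+\|J\|_{4/3}^{1/3}\le\varepsilon$, equation (2.1) has exactly one solution with $\|\phi\|_4\le\delta$. Two such solutions satisfy*

$$\|\phi_1-\phi_2\|_4^4+\|\phi_1^3-\phi_2^3\|_{4/3}^2\le C\big(\|f_1-f_2\|_{\mathcal H}^2+\|J_1-J_2\|_{4/3}\big). \tag{2.11}$$

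*In particular the problem is well posed near the vacuum.*

A ghost would allow the ordinary field to gain energy at its expense. The following consequence excludes any such net gain.

**Corollary 2.1** *In Theorem 2.1 take $t_0=-\infty$ and $J=0$, and suppose that $\partial_tf\in\mathcal H$. Then the incoming wave $f$ and the outgoing wave $f_+$ have the same energy*

$$\mathcal E(f)=\frac12\int\big(|\partial_tf|^2+|\nabla f|^2+m^2f^2\big)\,dy .$$

*Proof of Corollary 2.1.* The problem is invariant under time translations. Applying (2.11) to $f$ and its translates gives

$$\|g(\cdot+\tau,\cdot)-g\|_{4/3}\le C|\tau|\,\|\partial_tf\|_{\mathcal H}.$$

Hence $\partial_tg\in L^{4/3}$. For $g\in C_c^\infty$, the linear energy identity reads

$$\mathcal E(f_+)-\mathcal E(f)=-\langle g,\partial_t\chi\rangle=\langle\partial_tg,\chi\rangle .$$

By (2.2), applied to $\chi$ and to $\partial_t\chi$, all its terms are continuous for the norm $\|g\|_{4/3}+\|\partial_tg\|_{4/3}$. It therefore holds for our $g$.

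Now insert $\chi=\phi-b(\Box)g$. The first contribution is $\langle\partial_tg,\phi\rangle=\frac34\lambda\int\partial_t|g|^{4/3}dx=0$. The second vanishes by (2.5), because $\omega\,b(s)\varrho(\epsilon\xi)^2|\hat g|^2$ is odd in $\xi$. ∎

*Proof of Theorem 2.1.* Choose a smooth function $0\le\vartheta\le1$, equal to $1$ where $\lambda(s-m^2)\ge-1$ and to $0$ where $\lambda(s-m^2)\le-2$. Then

$$b=b_0-\lambda P,\qquad b_0=\frac{\vartheta F-1}{s-m^2},\qquad P=\frac{(1-\vartheta)F}{|s-m^2|}\ge0,$$

and both $b_0$ and $P$ are smooth. By (2.10), the function $b_0+(s-i)^{-1}$ is bounded and integrable. Thus (2.2), (2.3) and Proposition 2.1 show that

$$T=\lambda\big(E+b_0(\Box)\big)$$

is bounded from $L^{4/3}$ to $L^4$. Choose $M\ge1$ such that $\|T\|\le M$ and $\|f\|_4\le M\|f\|_{\mathcal H}$ for all $f\in\mathcal H$.

With $j=\lambda J$ and $v=\lambda g=\phi^3+j$, equation (2.4) becomes $P(\Box)v=f+Tv-\phi$. By Proposition 2.2, the solutions are exactly the fixed points of

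$$\Phi(\phi)=R\big(f+T(\phi^3+j),\,j\big).$$

Define $\delta$ and $\varepsilon$ by $6M\delta^2=1$ and $\varepsilon=\delta/(9M)$. The ball $\|\phi\|_4\le\delta$ is complete for the metric $d(\phi_1,\phi_2)=\|\phi_1^3-\phi_2^3\|_{4/3}$. On this ball (2.7) gives

$$\|\Phi(\phi)\|_4\le2(M\varepsilon+M\delta^3+M\varepsilon^3+\varepsilon)\le\delta .$$

By (2.8) and (2.9),

$$d(\Phi\phi_1,\Phi\phi_2)^2\le3\delta^2M\,d(\phi_1,\phi_2)\,d(\Phi\phi_1,\Phi\phi_2).$$

Thus $\Phi$ is a contraction with constant $1/2$. This proves existence and uniqueness.

For two solutions put $D=d(\phi_1,\phi_2)$, $\alpha=\|f_1-f_2\|_{\mathcal H}$ and $\beta=\|J_1-J_2\|_{4/3}$. These three numbers are bounded. Inequalities (2.8) and (2.9) give

$$Q\le M(\alpha+D+\beta)(D+\beta)+2\delta\beta,\qquad MD^2\le Q/2 .$$

Hence $Q\le C(\alpha Q^{1/2}+\beta)$, and so $Q\le C(\alpha^2+\beta)$. Together with (2.9) this yields (2.11). ∎

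## 3 Necessity of the condition on the form factor

We now let $F=e^{-H}$, with $H$ a nonconstant real polynomial. As $\lambda s\to+\infty$, either $F$ tends to zero at least exponentially, and (2.10) holds, or $F$ tends to infinity. We show that in the second case arbitrarily small data support fields of a fixed size.

The construction uses the profile

$$c(\theta)=(\cos\theta)^{1/3}=\sum_{j\ge1,\ j\ \mathrm{odd}}c_j\cos j\theta,\qquad c_1>0,$$

which is that of the rapid oscillations found by Moeller and Zwiebach [18, Section 5] in the $p$-adic string. We write $K(s)=(s-m^2)/F(s)$ for the full kinetic symbol.

**Theorem 3.1** *Suppose that $H(s)\to-\infty$ as $\lambda s\to+\infty$. For every $\delta>0$ there are solutions $\phi_n$ in the Schwartz class, with data $(f_n,J_n)$, such that*

$$\delta/2\le\|\phi_n\|_4\le\delta,\qquad\|f_n\|_{\mathcal H}+\|J_n\|_{4/3}\to0 .$$

**Corollary 3.1** *For a nonconstant real polynomial $H$, the problem is well posed near the vacuum if and only if $H(s)\to+\infty$ as $\lambda s\to+\infty$. For Krasnikov's form factor this holds for both signs of $\lambda$. For the string form factor it holds exactly when $\lambda<0$.*

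*Proof of Corollary 3.1.* Sufficiency is Theorem 2.1. If the problem is well posed, then the solutions in some ball $\|\phi\|_4\le\delta$ tend to the zero solution as their data tend to zero. Theorem 3.1 excludes this when the condition fails. ∎

*Proof of Theorem 3.1.* Fix a small $\kappa>0$. Let $\gamma=\sum\gamma_j\cos j\theta$ be a Fejér mean of $c$ such that

$$|\gamma|\le1,\qquad \gamma_1>0,\qquad |\gamma^3-\cos\theta|\le\kappa .$$

The mean of $c^4$ exceeds $1/2$, so for small $\kappa$ the mean of $\gamma^4$ exceeds $1/4$. By approximating the indicator of a unit cube in $L^{4/3}\cap L^4$, choose a real function $\eta$ with

$$\hat\eta\in C_c^\infty(\mathbb R^4),\qquad\|\eta\|_4=1,\qquad\|\eta^3-\eta\|_{4/3}\le\kappa .$$

Let $z=t$ if $\lambda=1$, and $z=y_1$ if $\lambda=-1$. Let $e$ be the corresponding unit vector in frequency space, so that $s(\Omega e)=\lambda\Omega^2$. For large $\Omega$ define $a>0$, $L$ and $\phi$ by

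$$a^2=\lambda\gamma_1K(\lambda\Omega^2),\qquad L=\delta/a,\qquad\phi(x)=a\,\eta(x/L)\,\gamma(\Omega z).$$

As $\Omega\to\infty$, both $a$ and $1/L$ decay faster than any power of $\Omega$. We have

$$\|\phi\|_4^4=\delta^4\int\eta(x)^4\gamma(\Omega Lz)^4dx,$$

so that $\delta/2\le\|\phi\|_4\le\delta$ for large $\Omega$. Since $\hat\phi\in C_c^\infty$, the functions $\chi=F(\Box)^{-1}\phi$ and $J=K(\Box)\phi-\lambda\phi^3$ belong to the Schwartz class $\mathcal S$. Thus $\phi$ is a solution, with $f[t_0]=\chi[t_0]$ if $t_0$ is finite, and with $f=0$ if $t_0=-\infty$.

The spectrum of $\phi$ consists of points $\xi=j\Omega e+\zeta/L$, where $j$ ranges over a fixed finite set of odd integers and $\zeta$ over a fixed compact set. The differences

$$s(\xi)-\lambda j^2\Omega^2\qquad\text{and}\qquad H(s(\xi))-H(\lambda j^2\Omega^2)$$

are polynomials in $\zeta$ with coefficients $O(\Omega^C/L)$, which tend to zero. Also $H(\lambda j^2\Omega^2)-H(\lambda\Omega^2)\to-\infty$ when $|j|\ge3$. It follows that

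$$K(\Box)\phi=\lambda a^3\Big(\eta(x/L)\cos\Omega z+\sum_je^{ij\Omega z}\eta_j(x/L)\Big),\qquad\eta_j\to0\ \text{ in }\mathcal S .$$

Since $aL=\delta$, we obtain $\|J\|_{4/3}\le\delta^3(2\kappa+o(1))$.

For large $\Omega$ we have $1/F(\lambda\Omega^2)\le a^2$. The same computation therefore gives

$$\chi=a^3\sum_je^{ij\Omega z}\tilde\eta_j(x/L),\qquad\tilde\eta_j\ \text{ bounded in }\mathcal S .$$

At any fixed time, $\chi$ and its first derivatives are then $O(\Omega a^3L^2)=O(\Omega a)$ in $L^{3/2}\cap L^2(\mathbb R^3)$. By Sobolev's inequality, $\|(u_0,u_1)\|_X\le C(\|u_0\|_{H^1}+\|u_1\|_{L^{3/2}})$. Hence $\|f\|_{\mathcal H}\to0$. It remains to take a sequence $\kappa\to0$ and, for each $\kappa$, a sufficiently large $\Omega$. ∎

## 4 Extensions for form factors that decay at both ends

In this section $F$ is smooth and positive, $F(m^2)=1$, and

$$F(s)=O(1/|s|)\qquad\text{as }s\to\pm\infty. \tag{4.1}$$

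This includes the form factors of Krasnikov, Kuz'min and Tomboulis. The function $b+(s-i)^{-1}$ is now bounded and integrable. Hence $b(\Box)$ maps $L^{4/3}$ to $L^4$, and we may take $P=0$ in Section 2.

First, the data may be prescribed on $\phi$.

**Proposition 4.1** *Assume (4.1), let $m>0$ and let $t_0$ be finite. Every solution satisfies $\phi[\cdot]\in C(\mathbb R;X)$. There is $\delta>0$ such that, for all sufficiently small $(\phi_0,\phi_1)\in X$ and $J\in L^{4/3}$, exactly one solution with source $J$ satisfies $\|\phi\|_4\le\delta$ and $\phi[t_0]=(\phi_0,\phi_1)$.*

*Proof.* We claim that

$$\sup_t\|(b(\Box)g)[t]\|_X\le C\|g\|_{4/3}. \tag{4.2}$$

It suffices to take $g\in\mathcal S$. Choose $\nu\in C_c^\infty(1,2)$ with integral one, and put

$$b_*(s)=-\,\mathrm{p.v.}\int\frac{\nu(\sigma)}{s-\sigma}\,d\sigma .$$

The operator $-b_*(\Box)$ is an average of half-sums of retarded and advanced propagators, with squared masses in $[1,2]$. Since $m>0$, the corresponding norms $X$ are uniformly equivalent to ours. Thus $b_*$ satisfies (4.2), by (2.2).

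Write $\langle s\rangle=(1+s^2)^{1/2}$. Both $b$ and $b_*$ equal $-1/s+O(s^{-2})$ at infinity, so $|b-b_*|\le C\langle s\rangle^{-2}$. Moreover,

$$\langle k\rangle\int\langle s\rangle^{-2}d\omega+\langle k\rangle^{-1}\int\omega^2\langle s\rangle^{-2}d\omega\le C .$$

The Cauchy–Schwarz inequality in $\omega$, followed by Proposition 2.1, gives

$$\|((b-b_*)(\Box)g)[t]\|_X^2\le C\int\langle s\rangle^{-2}|\hat g|^2d\xi\le C\|g\|_{4/3}^2 .$$

This proves (4.2). Continuity in time follows by density.

Let $\tilde f$ and $\Gamma g$ be the free waves whose data at $t_0$ are $(\phi_0,\phi_1)$ and $(b(\Box)g)[t_0]$. By (2.4), the initial condition on $\phi$ is equivalent to $f=\tilde f-\Gamma g$. The equation becomes $\phi=\tilde f+(E+b(\Box)-\Gamma)g$. The operator in parentheses is bounded from $L^{4/3}$ to $L^4$, so the proof of Theorem 2.1 applies. ∎

Second, smallness of the data may be replaced by smallness of the nonlocality length. Put $F_\ell(s)=F(m^2+\ell^2(s-m^2))$.

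**Proposition 4.2** *Assume (4.1). Let $u\in L^4$ solve the local equation $u=f+E(\lambda u^3+J)$, with data of any size. There are $\delta,\ell_0>0$ such that, for $0<\ell\le\ell_0$, equation (2.1) with form factor $F_\ell$ and the same data has exactly one solution $\phi_\ell$ with $\|\phi_\ell-u\|_4\le\delta$. Moreover $\phi_\ell\to u$ in $L^4$ as $\ell\to0$.*

When $\lambda=1$, $m>0$ and $J=0$, every datum in $H^1\times L^2$ has a global solution $u\in L^4$, by the scattering theory of Brenner [3] and of Ginibre and Velo [10]. The proposition then applies to all data of finite energy.

*Proof.* The symbol in (2.4) is now $b_\ell(s)=\ell^2b(m^2+\ell^2(s-m^2))$. This rescaling preserves $L^1$ norms and takes $(s-i)^{-1}$ to another resolvent. Hence $b_\ell(\Box):L^{4/3}\to L^4$ is bounded uniformly in $\ell$.

Since $\|b_\ell^2\|_{L^1}=\ell^2\|b\|_{L^2}^2$, Proposition 2.1 gives $\|b_\ell(\Box)g\|_2\le C\ell\|g\|_{4/3}$. By duality, the norm of $b_\ell(\Box):L^2\to L^4$ is $O(\ell)$. By density, $b_\ell(\Box)g\to0$ in $L^4$ for each $g\in L^{4/3}$. Approximating $u^2$ in $L^2$ by functions in $L^2\cap L^4$, we also see that $w\mapsto b_\ell(\Box)(u^2w)$ tends to zero in the operator norm of $L^4$.

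The equation for $w=\phi-u$ is

$$w-3\lambda E(u^2w)=\lambda E(3uw^2+w^3)+b_\ell(\Box)\big(\lambda(u+w)^3+J\big).$$

The operator on the left is invertible on $L^4$. To see this, cut the time axis into finitely many intervals on which the $L^4$ norm of $u$ is small, with $t_0$ as an endpoint, and solve on successive intervals moving away from $t_0$.

On the ball $\|w\|_4\le\delta$, the right-hand side has Lipschitz constant at most $C(\|u\|_4\delta+\delta^2)+o(1)$ as $\ell\to0$. Its value at $w=0$ is $o(1)$. Choosing first $\delta$ and then $\ell_0$ small, we obtain all the assertions from the contraction principle. ∎

## 5 The case of spatially homogeneous fields

Theorem 3.1 is an instability statement, and it involves a small source. For fields that depend only on time we can prove exact nonuniqueness with no source.

Throughout this section $F=e^{-H}$, where $H$ is a real polynomial tending to $-\infty$ as $s\to+\infty$. The string form factor is the main example. We consider bounded periodic functions $\phi(t)$ and the fields

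$$\phi_r=F(\Box)^{-r}\phi,\qquad0<r\le1 .$$

Their Fourier coefficients decay at least like a Gaussian, so they are entire functions of $t$. The field $\phi_1$ is $\chi$. The field $\phi_{1/2}$ has a canonical kinetic term and is the variable used in string field theory. Our counterexamples work for any choice of the $\phi_r$ that carries the data.

### 5.1 Heuristics: a ghost whose mass depends on the amplitude

This subsection is not used in the proofs. On a slowly varying background $\phi$, small disturbances obey $K(s)=3\lambda\phi^2$. For the string form factor, $K$ increases through zero at $s=m^2$, reaches a maximum and then decays to zero through positive values.

If $\lambda<0$, the only real root is near $m^2$. If $\lambda>0$, there is a second real root, $s\approx\ell^{-2}\ln(1/\phi^2)$. There $K'<0$, which is the sign of a ghost. This root escapes to infinity as the amplitude vanishes, but it is present at every small nonzero amplitude. We may therefore hope to superpose a ghost oscillation and an ordinary one so that their initial data cancel.

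### 5.2 The quartic vertex: nonzero solutions with zero data

**Theorem 5.1** *Let $m>0$ and $0<r\le1$. The equation $K(\Box)\phi=\phi^3$ has nonzero continuous periodic solutions $\phi(t)$, of arbitrarily small supremum norm, such that $\phi_r(0)=\phi_r'(0)=0$.*

*Proof.* Rescale so that $m=1$. Let $\mathcal V$ be the space of continuous even functions of $\theta$ that change sign under $\theta\mapsto\theta+\pi$. Their Fourier series have the form $\sum u_j\cos j\theta$. In this proof all indices are positive and odd, and integrals and norms refer to normalized measure on the circle. For large odd $n$, let $\mathcal V_<$ and $\mathcal V_>$ be the subspaces containing only the modes $j<n$ and $j>n$, respectively.

We seek $\phi(t)=a\psi(\omega t)$, with $\frac12\le\omega^2\le\frac32$ and

$$u:=\psi^3=\cos n\theta+l+h,\qquad l\in\mathcal V_<,\quad h\in\mathcal V_> .$$

Write $F_j=F(j^2\omega^2)$ and $K_j=K(j^2\omega^2)$. Since $\phi$ is even, $\phi_r'(0)=0$. It remains to solve

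$$K_j\psi_j=a^2u_j\quad\text{for all }j,\qquad\sum_jF_j^{-r}\psi_j=0. \tag{5.1}$$

*Step 1: the symbols.* For large $\tau$, the derivatives of $\ln F(\tau^2)$ and $-\ln K(\tau^2)$ exceed a positive multiple of $\tau$. On bounded subsets of $\{\tau\ge3/\sqrt2\}$, both $F(\tau^2)$ and $K(\tau^2)$ lie between positive constants. Hence there is $\kappa>0$ such that, for large $n$ and uniformly in $\omega$,

$$\frac1{F_n}\le e^{-\kappa n},\qquad\frac{F_j}{F_n}+\frac{K_n}{K_j}\le e^{-\kappa n}\ \ (3\le j<n),\qquad\frac{F_n}{F_j}+\frac{K_j}{K_n}\le e^{-\kappa j}\ \ (j>n). \tag{5.2}$$

*Step 2: prescribing the low modes of $\psi$ and the high modes of $\psi^3$.* Put $\mu=n^{-9}$. Let $p\in\mathcal V_<$ and $h\in\mathcal V_>$ have supremum norms at most $\mu$. The functional

$$l\mapsto\frac34\int|\cos n\theta+l+h|^{4/3}-\int pl$$

is strictly convex and coercive on the finite-dimensional space $\mathcal V_<$. Its unique minimizer $l$ depends continuously on $(p,h)$. It defines $u$ and $\psi=u^{1/3}$, with $\psi_j=p_j$ for $j<n$.

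We compare $\psi$ with $\psi^0=c(n\theta)$, which has no modes below $n$. Put $d=\|\psi-\psi^0\|_4$. Since $l+h=\psi^3-(\psi^0)^3$, Hölder's inequality gives $\|l+h\|_{4/3}\le3(1+d)^2d$. As in (2.9), and because $p$ is orthogonal to $h$,

$$\frac{d^4}4\le\int(\psi-\psi^0)(l+h)=\int p(l+h)+\int(\psi-\psi^0)h\le4\mu(1+d)^2d .$$

For large $n$ this forces $d=O(\mu^{1/3})$. Consequently, uniformly in $j$, $p$ and $h$,

$$\psi_n=c_1+O(n^{-3}),\qquad\psi_j=O(1),\qquad u_j=O(n^{-3})\ \ (j<n). \tag{5.3}$$

*Step 3: the fixed point.* Given $(\omega^2,p,h)$, construct $\psi$ and $u$ as in Step 2. Define $a>0$ and a new triple $(\tilde\omega^2,\tilde p,\tilde h)$ by

$$a^2=K_n\psi_n,\qquad\tilde p_j=\frac{a^2u_j}{K_j}\ \ (3\le j<n),\qquad\tilde h_j=\frac{K_j\psi_j}{a^2}\ \ (j>n),$$

$$S=\sum_{3\le j<n}F_j^{-r}\tilde p_j+\sum_{j\ge n}F_j^{-r}\psi_j,\qquad\tilde p_1=-F_1^rS,\qquad\tilde\omega^2=1+\frac{F_1a^2u_1}{\tilde p_1}.$$

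For $3\le j<n$, estimates (5.2) and (5.3) give

$$F_n^rF_j^{-r}\tilde p_j=\psi_nu_j\Big(\frac{F_j}{F_n}\Big)^{1-r}\frac{n^2\omega^2-1}{j^2\omega^2-1}=O\Big(\frac1{nj^2}\Big).$$

The terms with $j>n$ contribute an exponentially small amount to $F_n^rS$. Therefore $F_n^rS=c_1+O(1/n)$. In particular $\tilde p_1\ne0$, and

$$\tilde\omega^2-1=O\big(n^2F_n^{r-1}n^{-3}\big)=O(1/n).$$

By (5.2), the supremum norms of $\tilde p$ and $\tilde h$ are exponentially small in $n$, and $|\tilde h_j|\le Ce^{-\kappa j}$.

For large $n$ we thus have a continuous map of the closed convex set

$$\big\{\tfrac12\le\omega^2\le\tfrac32,\ \ \|p\|_\infty\le\mu,\ \ \|h\|_\infty\le\mu\big\}$$

into a compact subset of itself. By Schauder's theorem it has a fixed point.

At this point the equation $K_j\psi_j=a^2u_j$ holds for $j=1$ by the definition of $\tilde\omega$, for $3\le j<n$ by that of $\tilde p_j$, for $j=n$ by that of $a$, and for $j>n$ by that of $\tilde h_j$. The last condition in (5.1) is the definition of $\tilde p_1$. The solution is nonzero because $u_n=1$. Finally, $\|u\|_\infty\le1+O(n^{-2})$ by (5.3), and $a\to0$ as $n\to\infty$. ∎

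### 5.3 The cubic vertex: infinitely many free initial data

We now consider

$$K(\Box)\phi=\phi^2, \tag{5.4}$$

where $m^2$ may be any nonzero real number. For $m^2=-1$ and the string form factor, this is open string field theory truncated to the tachyon [9,18], up to a rescaling of the field. The two vacua are $\phi=0$ and $\phi=K(0)$.

Write $\mathcal J_Nw=(w(0),w'(0),\dots,w^{(N)}(0))$. The proof below uses rapid switching between the two square roots of a positive function, the basic device of convex integration [12].

**Theorem 5.2** *Let $\beta$ lie strictly between $0$ and $K(0)$, and let $0<r\le1$ and $N\ge0$. Every $\alpha\in\mathbb R^{N+1}$ sufficiently close to $\alpha_0=(F(0)^{-r}\beta,0,\dots,0)$ equals $\mathcal J_N\phi_r$ for some $2\pi$-periodic solution of (5.4) with $\|\phi\|_\infty^2\le2K(0)\beta$.*

*Proof.* Choose a linear map $\Pi$ from $\mathbb R^{N+1}$ to the trigonometric polynomials such that $\mathcal J_N\Pi$ is the identity and $\Pi(1,0,\dots,0)=1$. For periodic $w\in C^{N+3}$ put

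$$Y=\Pi(\alpha-\mathcal J_Nw),\qquad p=F(\Box)^rY,\qquad v=(\Box-m^2)F(\Box)^{r-1}(Y+w).$$

The operator $F(\Box)^{r-1}$ is the identity or convolution with a smooth function. Hence $p$ and $v$ depend continuously in $C^1$ on $(\alpha,w)$.

At $(\alpha_0,0)$ we have $p=\beta$ and $v=K(0)\beta>\beta^2$. So there is $\epsilon>0$ such that, for $|\alpha-\alpha_0|\le\epsilon$ and $\|w\|_{C^{N+3}}\le\epsilon$,

$$\tfrac12K(0)\beta\le v\le2K(0)\beta,\qquad|\rho|<1,\quad\text{where }\rho=p/\sqrt v .$$

The functions $\sqrt v$ and $\rho$ are bounded in $C^1$, uniformly on this set. Fix such an $\alpha$.

Let $\Lambda$ be the $2\pi$-periodic function equal to $2|\theta|/\pi-1$ on $[-\pi,\pi]$. For a large integer $n$ define

$$\phi[w](t)=\sqrt{v(t)}\;\operatorname{sgn}\big(\rho(t)-\Lambda(nt)\big).$$

For constant $\rho\in(-1,1)$, the mean of $\operatorname{sgn}(\rho-\Lambda)$ is $\rho$. Freeze $v$, $\rho$ and $e^{-ijt}$ on each period of $\Lambda(nt)$. This shows that the $j$th Fourier coefficient of $\phi[w]-p$ is $O((1+|j|)/n)$, uniformly in $w$. Hence

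$$\Psi(w)=F(\Box)^{-r}\big(\phi[w]-p\big)$$

is $O(1/n)$ in $C^{N+4}$. For large $n$, the map $\Psi$ therefore sends the ball $\|w\|_{C^{N+3}}\le\epsilon$ into a compact subset of itself.

If also $2n/\pi>\sup|\rho'|$, then $\rho(t)-\Lambda(nt)$ has finitely many zeros in a period. By dominated convergence, $\phi[w]$ depends continuously on $w$ in $L^1$, so $\Psi$ is continuous.

Let $w$ be a fixed point given by Schauder's theorem, and let $\phi=\phi[w]$. Then $\phi_r=Y+w$. It follows that $\mathcal J_N\phi_r=\alpha$, and that $K(\Box)\phi=v=\phi^2$ almost everywhere. ∎

*Remark 5.1.* Applying the theorem with $N+1$ in place of $N$ gives a continuum of solutions with the same value of $\mathcal J_N\phi_r$. Their amplitude is arbitrarily small when $\beta$ is small. For these solutions $\phi^2$ and all the fields $\phi_r$, including the tachyon field $\phi_{1/2}$, are entire, while $\phi$ itself has finitely many jumps per period. Near $t=0$ we have $\phi=(-\chi''-m^2\chi)^{1/2}$, which is analytic. The case $r=1$ thus shows that finitely many derivatives of $\phi$ do not determine the solution either.

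## 6 Conclusions

For the quartic scalar theory in four dimensions, the absence of extra poles in the free propagator does not by itself decide the initial value problem. When $H$ is a nonconstant polynomial, the problem is well posed near the vacuum exactly when $H(s)\to+\infty$ as $\lambda s\to+\infty$. Under this condition the count of two initial data is exact for small fields, and scattering conserves a positive energy.

For the string form factor the count is correct when $\lambda<0$. It fails for the confining potential $\lambda>0$, where a massive field admits small nonzero motions with zero data. With the cubic vertex it fails for every finite number of data.

Several questions are not answered here. The exact counterexamples of Section 5 are bounded but do not decay. We do not know whether, in the ill-posed case with $J=0$, existence or uniqueness fails within $L^4$. Theorem 5.2 says nothing about solutions for which $\phi$ itself is continuous. For the string form factor with $\lambda<0$ we have treated only small data. Finally, in gauge theories and in gravity the operator $\Box$ depends on the unknown field, and our Fourier decomposition of the propagator would have to be replaced.

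## References

1. N. Barnaby, N. Kamran: Dynamics with infinitely many derivatives: the initial value problem. JHEP 02 (2008) 008.
2. T. Biswas, E. Gerwick, T. Koivisto, A. Mazumdar: Towards singularity and ghost free theories of gravity. Phys. Rev. Lett. 108 (2012) 031101.
3. P. Brenner: On space-time means and everywhere defined scattering operators for nonlinear Klein–Gordon equations. Math. Z. 186 (1984) 383–391.
4. H. Brezis, J.-M. Coron, L. Nirenberg: Free vibrations for a nonlinear wave equation and a theorem of P. Rabinowitz. Comm. Pure Appl. Math. 33 (1980) 667–684.
5. L. Buoninfante, G. Lambiase, A. Mazumdar: Ghost-free infinite derivative quantum field theory. Nucl. Phys. B 944 (2019) 114646.
6. G. Calcagni, L. Modesto, G. Nardelli: Initial conditions and degrees of freedom of non-local gravity. JHEP 05 (2018) 087.
7. G. V. Efimov: Non-local quantum theory of the scalar field. Commun. Math. Phys. 5 (1967) 42–56.
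8. D. A. Eliezer, R. P. Woodard: The problem of nonlocality in string theory. Nucl. Phys. B 325 (1989) 389–469.
9. H. Erbin, A. H. Fırat, B. Zwiebach: Initial value problem in string-inspired nonlocal field theory. JHEP 01 (2022) 167.
10. J. Ginibre, G. Velo: Time decay of finite energy solutions of the non linear Klein–Gordon and Schrödinger equations. Ann. Inst. H. Poincaré Phys. Théor. 43 (1985) 399–442.
11. P. Górka, H. Prado, E. G. Reyes: The initial value problem for ordinary differential equations with infinitely many derivatives. Class. Quantum Grav. 29 (2012) 065017.
12. M. Gromov: *Partial Differential Relations*. Springer, 1986.
13. E. Jeong, Y. Kwon, S. Lee: Uniform Sobolev inequalities for second order non-elliptic differential operators. Adv. Math. 302 (2016) 323–350.
14. C. E. Kenig, A. Ruiz, C. D. Sogge: Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators. Duke Math. J. 55 (1987) 329–347.
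15. N. V. Krasnikov: Nonlocal gauge theories. Theor. Math. Phys. 73 (1987) 1184–1190.
16. Yu. V. Kuz'min: The convergent nonlocal gravitation. Sov. J. Nucl. Phys. 50 (1989) 1011–1014.
17. G. Lechner, R. Verch: Linear hyperbolic PDEs with noncommutative time. J. Noncommut. Geom. 9 (2015) 999–1040.
18. N. Moeller, B. Zwiebach: Dynamics with infinitely many time derivatives and rolling tachyons. JHEP 10 (2002) 034.
19. A. Pais, G. E. Uhlenbeck: On field theories with non-localized action. Phys. Rev. 79 (1950) 145–165.
20. R. S. Strichartz: Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. Duke Math. J. 44 (1977) 705–714.
21. E. T. Tomboulis: Superrenormalizable gauge and gravitational theories. arXiv:hep-th/9702146.
22. E. T. Tomboulis: Nonlocal and quasilocal field theories. Phys. Rev. D 92 (2015) 125037.
23. R. P. Woodard: Comments on entire functions of the derivative operator. arXiv:2602.16190.
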